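\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
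\newcommand{\wn}[1]{\lVert #1\rVert_{\mathrm{W}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{The inverse problem for $A+A^{-1}$ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semchankau and Shkredov conjectured that if $A\subseteq\FF_p$ has at least $p^{1-c}$ elements and $|A+A^{-1}|\leq K\sqrt{p|A|}$, then all but boundedly many elements of $A$ lie in an intersection $P\cap Q^{-1}$ of two asymptotically independent sets with $|P+Q|\leq(K+o(1))\sqrt{p|A|}$. We disprove this conjecture, even when $\exp(c\sqrt{\log p})$ exceptional elements are allowed. We then prove two corrected forms of it whenever $|A|/p^{5/7}$ is large. The conclusion holds with $o(|A|)$ exceptions, and it holds with $O_K(\sqrt{p/|A|})$ exceptions, which is optimal, if $K+o(1)$ is replaced by $O(K^3)$. The earlier inverse theorems required $A$ to have positive density.
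\end{abstract}

\maketitle

\section{Introduction}

A subset of $\FF_p$ whose sumset is as small as the Cauchy--Davenport inequality allows is, apart from degenerate cases, an arithmetic progression. If the sumset is within a constant factor of this minimum, then the set is a dense part of a generalised arithmetic progression. These are the theorems of Vosper and Freiman, and both say that the obvious examples are the only ones. Inequalities that involve both operations of the field have obvious examples too, obtained by intersecting two sets with unrelated structures. For instance, the intersection of an interval with a geometric progression shows that Garaev's sum-product estimate~\cite{Garaev} for large sets is sharp up to a constant. Much less is known about whether these are the only examples.

Here we study this question for the sum of a set $A\subseteq\FF_p^\times$ and its set of inverses $A^{-1}\coloneqq\{a^{-1}:a\in A\}$.

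\subsection{Sets with few sums of the form $a+b^{-1}$}

Let $P,Q\subseteq\FF_p$ be long intervals of the same length $n$. Weil's bound for Kloosterman sums shows that $P$ and $Q^{-1}$ are asymptotically independent,\footnote{We set $0^{-1}\coloneqq0$, so that inversion is a permutation of $\FF_p$.} in the sense that $A\coloneqq P\cap Q^{-1}$ has about $n^2/p$ elements. As $A+A^{-1}\subseteq P+Q$, this set satisfies $|A+A^{-1}|\leq(2+o(1))\sqrt{p|A|}$. Semchankau~\cite{Semchankau} proved the matching lower bound
\begin{equation}\label{eq:lower}
 |A+A^{-1}|\geq(1-o(1))\min\bigl\{2\sqrt{p|A|},\,p\bigr\}
\end{equation}
for all sets with $|A|\geq p(\log p)^{-1/2+o(1)}$. His method encloses most of $A$ in a \emph{wrapper}, a union of Bohr-type sets with small Wiener norm. Related arguments have since been used by Shao~\cite{ShaoDense} to find the optimal sum-product estimate for dense sets, and by Oke Soe and Souza~\cite{OkeSoeSouza} to find the largest density of a set $A$ for which $A$ and $A^{-1}$ avoid given linear equations.

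The inverse problem is to describe the sets for which
\begin{equation}\label{eq:hyp}
 |A+A^{-1}|\leq K\sqrt{p|A|},
\end{equation}
where $K$ is fixed. It was raised by Semchankau and Shkredov~\cite{SS}, whose main conjecture is that all such sets arise as in the example above.

\begin{conjecture}[{\cite[Conjecture 1]{SS}}]\label{conj:SS}
There is an absolute constant $c>0$ with the following property. If $A\subseteq\FF_p$ has size $|A|=\alpha p\geq p^{1-c}$ and satisfies \eqref{eq:hyp}, then there are $P,Q\subseteq\FF_p$ such that, after $O_{K,\alpha}(1)$ elements are removed from $A$,
\[
 A\subseteq P\cap Q^{-1},\qquad |P\cap Q^{-1}|=(1+o(1))\frac{|P||Q|}{p},\qquad |P+Q|\leq(1+o(1))K\sqrt{p|A|}.
\]
\end{conjecture}

They proved two approximations to it, both for sets of fixed density $\alpha>0$. The conclusion holds if $o(p)$ elements may be removed~\cite[Theorem 2]{SS}. It also holds after the removal of $O(1/\alpha)$ elements, if the last $K$ is replaced by $O(K^{O(1)})$~\cite[Theorem 3]{SS}. Two questions remained: whether the strengths of these theorems can be combined, and whether anything similar is true for sets of size $p^{1-c}$.

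Our first result answers the first question in the negative.

\begin{theorem}\label{thm:counter}
For every $D\geq1$ there are $c,\alpha_0>0$ such that the following holds. For every fixed $0<\alpha\leq\alpha_0$ and every large prime $p$, there is $A\subseteq\FF_p^\times$ with $|A|=(\alpha+o(1))p$ and $|A+A^{-1}|\leq8\sqrt{p|A|}$ such that all $P,Q\subseteq\FF_p$ with
\begin{equation}\label{eq:counter}
 |A\setminus(P\cap Q^{-1})|\leq\exp\bigl(c\sqrt{\log p}\bigr)\qquad\text{and}\qquad|P+Q|\leq(1+c)|A+A^{-1}|
\end{equation}
satisfy $|P\cap Q^{-1}|\geq D|P||Q|/p$.
\end{theorem}

To see that Conjecture~\ref{conj:SS} is false, take $D=2$ and pass to a sequence of primes along which $|A+A^{-1}|/\sqrt{p|A|}$ has a limit $K_0$. This limit is positive because $|A+A^{-1}|\geq|A|$. With $K=(1+c/2)K_0$, the hypothesis \eqref{eq:hyp} eventually holds, and the conjectured sets $P$ and $Q$ would contradict the theorem.

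\subsection{The structure of almost all elements}

The answer to the second question is positive. If a small proportion of $A$ may be discarded, then the conjectured description holds with the sharp constant, for every $c<2/7$.

\begin{theorem}\label{thm:most}
For every $K\geq1$ and $0<\eps<1$ there is $C>0$ such that the following holds. If $A\subseteq\FF_p^\times$ satisfies $|A|\geq Cp^{5/7}$ and \eqref{eq:hyp}, then there are $P,Q\subseteq\FF_p$ with
\begin{enumerate}
 \item $|A\setminus(P\cap Q^{-1})|\leq\eps|A|$;
 \item $|P\cap Q^{-1}|=(1\pm\eps)|P||Q|/p$;
 \item $|P+Q|\leq(1+\eps)|A+A^{-1}|$.
\end{enumerate}
\end{theorem}

In particular, Semchankau's inequality extends from logarithmic to polynomial densities.

\begin{corollary}\label{cor:lower}
The bound \eqref{eq:lower} holds whenever $|A|/p^{5/7}\to\infty$.
\end{corollary}

Indeed, we may assume \eqref{eq:hyp} with $K=2$. Then (i) and (ii) give $|P||Q|\geq(1-2\eps)p|A|$, and the corollary follows from (iii) and the Cauchy--Davenport inequality.

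The difficulty in Theorem~\ref{thm:most} is that $A$ has density only about $\sqrt\alpha$ in the set $P$ that we are looking for, and $P$ has density about $\sqrt\alpha$ in $\FF_p$. The regularity and wrapping lemmas used in~\cite{SS} give no information at such densities. We instead use Kloosterman sums twice. At the start they bound the number of large Fourier coefficients of $A^{-1}$, and this produces functions that detect $A$ and whose Wiener norm is bounded \emph{independently of $\alpha$}. Level sets of these functions give a first approximation to $P$ and $Q$, with almost all of their sums in $A+A^{-1}$. We dispose of the remaining sums using Theorem~\ref{thm:removal}, a removal lemma that keeps the Wiener norm bounded. Kloosterman sums then give the independence in (ii).

\subsection{The number of exceptional elements}

If we give up the sharp constant, then the exceptional set can be made far smaller.

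\begin{theorem}\label{thm:all}
For every $K\geq1$ and $0<\eps<1$ there is $C>0$ such that the following holds. If $A\subseteq\FF_p^\times$ satisfies $|A|\geq Cp^{5/7}$ and \eqref{eq:hyp}, then there are $P,Q\subseteq\FF_p$ with
\begin{enumerate}
 \item $|A\setminus(P\cap Q^{-1})|\leq2^{12}K^3\sqrt{p/|A|}$;
 \item $|P\cap Q^{-1}|=(1\pm\eps)|P||Q|/p$;
 \item $|P+Q|\leq131K^3\sqrt{p|A|}$.
\end{enumerate}
\end{theorem}

For fixed $K$ this improves \cite[Theorem 3]{SS} for $A+A^{-1}$ even in the dense case, where it reduces the number of exceptions from order $1/\alpha$ to order $1/\sqrt\alpha$. Proposition~\ref{prop:optimal} shows that this order is optimal. We do not know the best exponent of $K$, nor how far $5/7$ can be lowered.

The sets in Theorem~\ref{thm:all} have size $\asymp_K\sqrt{p|A|}$, so they have bounded doubling by Lemma~\ref{lem:PR} below. Freiman's theorem, in the form given by Green and Ruzsa~\cite{GreenRuzsa}, places a subset of $\FF_p$ with bounded doubling in a generalised arithmetic progression of bounded rank and comparable size. We obtain an explicit description.

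\begin{corollary}\label{cor:freiman}
If $A\subseteq\FF_p^\times$ satisfies \eqref{eq:hyp} and $|A|\geq C(K)p^{5/7}$, then there are generalised arithmetic progressions $P,Q$ of rank $O_K(1)$ and size $O_K(\sqrt{p|A|})$ such that $P\cap Q^{-1}$ contains all but $O_K(\sqrt{p/|A|})$ elements of $A$.
\end{corollary}

\section*{Methodology}

The proofs were found and written by an AI system, and none of them relies on a computation. The three theorems above use only standard tools, chiefly Weil's bound, the Pl\"unnecke--Ruzsa inequalities and the triangle removal lemma, which are stated in the next section.

\section{Preliminaries}

\subsection{Asymptotic notation}

Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant multiple of $Y$, and $X\asymp Y$ means $X\ll Y\ll X$. Subscripts list the parameters on which the constant may depend. We write $X=(1\pm\eps)Y$ for $|X-Y|\leq\eps Y$, and $\EE_{x\in X}$ for the average over a finite set $X$. The prime $p$ is always at least $5$.

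\subsection{Fourier analysis and the Wiener norm}

Put $e(x)\coloneqq\exp(2\pi ix/p)$. For $f\colon\FF_p\to\CC$ we define
\[
 \widehat f(\xi)\coloneqq\frac1p\sum_xf(x)e(-\xi x),\qquad \norm f_r\coloneqq\Bigl(\sum_x|f(x)|^r\Bigr)^{1/r},\qquad \wn f\coloneqq\sum_\xi|\widehat f(\xi)|.
\]
The last of these is the \emph{Wiener norm}. We have $f(x)=\sum_\xi\widehat f(\xi)e(\xi x)$ and $\norm f_2^2=p\sum_\xi|\widehat f(\xi)|^2$. The Wiener norm is translation invariant and satisfies $\max|f|\leq\wn f$ and $\wn{fg}\leq\wn f\wn g$. Every interval $I$ has $\wn{\ind_I}\ll\log p$.

For a non-empty set $X\subseteq\FF_p$, let
\[
 (\Av_Xf)(z)\coloneqq\EE_{x\in X}f(z+x),\qquad m_X(\xi)\coloneqq\EE_{x\in X}e(\xi x).
\]
The Fourier transform of $\Av_Xf$ is $m_X\widehat f$. For every set $S$, the function $\Av_X\ind_S$ takes values in $[0,1]$ and has sum $|S|$. Since $\sum_\xi|m_X(\xi)|^2=p/|X|$, the Cauchy--Schwarz inequality gives
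\begin{equation}\label{eq:wiener-av}
 \wn{\Av_X\ind_S}\leq\sqrt{|S|/|X|}.
\end{equation}

\subsection{Exponential sums}

We use Weil's bound in the following form; see~\cite{MorenoMoreno}. If a rational function $R$ over $\FF_p$ has exactly $j\geq1$ poles on the projective line over $\overline{\FF}_p$, all simple, then the sum of $e(R(x))$ over those $x\in\FF_p$ that are not poles has modulus at most $2(j-1)\sqrt p+1$.

This yields a mixing estimate of a standard kind, versions of which appear in~\cite{OkeSoeSouza,Semchankau,SS}.

\begin{proposition}\label{prop:mixing}
Let $u_1,\dots,u_k\in\FF_p$ be distinct and let $f_0,\dots,f_k\colon\FF_p\to\CC$. Then
\[
 \Bigl|\sum_xf_0(x)\prod_{i=1}^kf_i\bigl((x+u_i)^{-1}\bigr)-p\prod_{i=0}^k\widehat{f_i}(0)\Bigr|\leq3k\sqrt p\prod_{i=0}^k\wn{f_i}.
\]
\end{proposition}

\begin{proof}
Expanding each $f_i$ into characters, we meet the sums
\[
 \sum_xe\bigl(a_0x+a_1(x+u_1)^{-1}+\dots+a_k(x+u_k)^{-1}\bigr)
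\]
with coefficients $\prod_i\widehat{f_i}(a_i)$. The terms with $a_1=\dots=a_k=0$ add up to the main term. In every other term the phase has between $1$ and $k+1$ poles, all simple, and at most $k$ of them lie in $\FF_p$. The sum therefore has modulus at most $2k\sqrt p+1+k\leq3k\sqrt p$.
\end{proof}

\subsection{Sumsets and removal}

The following is a consequence of the Pl\"unnecke--Ruzsa inequalities; see~\cite[Chapters 2 and 6]{TaoVu}.

\begin{lemma}\label{lem:PR}
If $|X|,|Y|\geq N/L$ and $|X+Y|\leq LN$, then every sum of at most three sets, each equal to $X$ or $Y$, has size $O_L(N)$.
\end{lemma}

The triangle removal lemma~\cite{RuzsaSzemeredi} states that for every $\gamma>0$ there is $\gamma'>0$ such that a graph with $v$ vertices and at most $\gamma'v^3$ triangles can be made triangle-free by deleting at most $\gamma v^2$ edges. We need a local form of Green's arithmetic removal lemma~\cite{GreenReg}, which is essentially Shao's almost-all Balog--Szemer\'edi--Gowers theorem~\cite{ShaoBSG}. As our sets may have different sizes, we include a proof, using the graph of Kr\'al', Serra and Vena~\cite{KSV}. Given a set $S$, call a pair $(x,y)$ \emph{bad} if $x+y\notin S$.

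\begin{lemma}\label{lem:removal}
For every $L\geq1$ and $\rho>0$ there is $\delta>0$ such that the following holds. Suppose that $N/L\leq|X|,|Y|\leq LN$, that $|S|\leq LN$, and that $X\times Y$ has at most $\delta|X||Y|$ bad pairs. Then there are $X'\subseteq X$ and $Y'\subseteq Y$ such that each of $X\setminus X'$, $Y\setminus Y'$ and $(X'+Y')\setminus S$ has at most $\rho N$ elements.
\end{lemma}

\begin{proof}
Let $X_1$ consist of the $x\in X$ that lie in at most $|Y|/4$ bad pairs, and define $Y_1$ symmetrically. Then $|X\setminus X_1|\leq4\delta|X|$ and $|Y\setminus Y_1|\leq4\delta|Y|$. For each $z\in X_1+Y_1$ fix a representation $z=x+y$ with $x\in X_1$ and $y\in Y_1$. If $\delta\leq1/8$, then at least a quarter of the pairs $(x',y')\in X\times Y$ satisfy
\[
 (x+y',\,x'+y',\,x'+y)\in S^3.
\]
This triple determines $z$, as its alternating sum, and then $x'$ and $y'$. Hence $|X_1+Y_1|\leq4|S|^3/(|X||Y|)\ll_LN$.

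Let $Z\coloneqq(X_1+Y_1)\setminus S$. Form a tripartite graph on copies of $V_1=X_1$, $V_2=X_1+X_1$ and $V_3=X_1+X_1+Y_1$. Join $v_1$ to $v_2$ if $v_2-v_1\in X_1$, join $v_2$ to $v_3$ if $v_3-v_2\in Y_1$, and join $v_1$ to $v_3$ if $v_3-v_1\in Z$. Label each edge by this difference, regarded as an element of the disjoint union of $X_1$, $Y_1$ and $Z$. By Lemma~\ref{lem:PR} the graph has $\asymp_LN$ vertices, and it has at most $|X_1|\cdot\delta|X||Y|\leq\delta L^3N^3$ triangles. For small $\delta$ we can therefore destroy all triangles by deleting at most $\rho N|X_1|/6$ edges.

Discard every label carried by at least $|X_1|/3$ deleted edges. At most $\rho N/2$ labels are discarded, and we call the remaining sets $X'$, $Y'$ and $Z'$. A solution to $x+y=z$ in $X'\times Y'\times Z'$ would give $|X_1|$ edge-disjoint triangles $(v,v+x,v+z)$, of which fewer than $|X_1|$ were destroyed. There is thus no solution, and $(X'+Y')\setminus S\subseteq Z\setminus Z'$. The lemma follows once also $4\delta L\leq\rho/2$.
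\end{proof}

\section{Constructions}\label{sec:constructions}

The set in Theorem~\ref{thm:counter} consists of a large part $B^{-1}$ and a small cluster $x_0+X$. We shall find sets $R$ and $E$ of integers such that each element of $R$ is moved into $E$ by only boundedly many elements of $X$, while almost every integer is moved into $E$ by at least one. If $B$ is a sparse subset of $R$, then $B+X$ is nearly disjoint from $E$. No dense set $Q$ has this property, and so $A^{-1}$ cannot be enlarged to a dense set without creating many new sums.

The set $E$ is a union of many rare events. In this it follows the tribes function of Ben-Or and Linial~\cite{BenOrLinial} and Talagrand's example of a set with large vertex boundary~\cite{Talagrand}.

Fix an integer $k\geq2$ and let $w$ be a large integer. Put $b\coloneqq4^k$, $d\coloneqq bw$ and $m\coloneqq\lfloor2^{w/2}\rfloor$, and let $q$ be a prime with $4wm\leq q\leq8wm$. A word in $\{1,\dots,b\}^w$ agrees in more than $w/k$ places with at most $2^wb^{w-w/k}=2^{-w}b^w$ words. Choosing words greedily and taking the indicator vectors of their graphs, we obtain a family $\cG\subseteq\{0,1\}^d$ of size $2^w$ with
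\begin{equation}\label{eq:code}
 \langle g,g\rangle=w\qquad\text{and}\qquad0\leq\langle g,g'\rangle\leq w/k\quad\text{for distinct }g,g'\in\cG.
\end{equation}
For $g=(g_0,\dots,g_{d-1})\in\cG$ and $\cH\subseteq\cG$, define
\[
 s_g\coloneqq\sum_{i<d}g_iq^i,\qquad X(\cH)\coloneqq\{ts_g:g\in\cH,\ 1\leq t\leq k\}\subseteq\ZZ.
\]
The integers $ts_g$ are distinct and lie in $[1,q^d)$, as their digits in base $q$ are $tg_i$.

\begin{lemma}\label{lem:gadget}
Let $w$ be large in terms of $k$, and let $\cH\subseteq\cG$ have size $m$. There are periodic sets $R,E\subseteq\ZZ$ with the following properties.
\begin{enumerate}
 \item The density of $R$ is at least $1/5$.
 \item For each $y\in R$, at most $k$ elements $x\in X(\cH)$ satisfy $y+x\in E$.
 \item If $\cH'\subseteq\cH$ has size at least $m/2$, and $Q$ is contained in an interval of $\ell\geq q^d$ integers, then
 \[
  |Q|\leq\frac{34\ell}{k}+k\sqrt{\ell\,|(Q+X(\cH'))\cap E|}.
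 \]
\end{enumerate}
These properties are preserved when $R$ and $E$ are translated by the same integer.
\end{lemma}

\begin{proof}
For $y\in\ZZ$, let $y_0,\dots,y_{d-1}$ be the digits in base $q$ of $y\bmod q^d$, and put $\lambda_g(y)\coloneqq\sum_ig_iy_i\in\FF_q$. Distinct vectors in $\cG$ are not proportional over $\FF_q$. Hence, when $y$ is uniform modulo $q^d$, the variables $\lambda_g(y)$ are uniform and pairwise independent.

Call $y$ \emph{safe} if all $d$ digits are less than $q-k$. The unsafe integers have density at most $dk/q$, which is less than $1/(20k)$ for large $w$. Adding $ts_g$ to a safe integer causes no carry, so
\begin{equation}\label{eq:shift}
 \lambda_{g'}(y+ts_g)=\lambda_{g'}(y)+t\langle g,g'\rangle\qquad\text{for safe $y$ and }1\leq t\leq k.
\end{equation}
Reading intervals of integers modulo $q$, define
\[
 \nu(y)\coloneqq|\{g\in\cH:\lambda_g(y)\in[0,w)\}|,\qquad \mu_{\cH'}(y)\coloneqq|\{g\in\cH':\lambda_g(y)\in[-kw,0)\}|.
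\]
Let $E\coloneqq\{y:\nu(y)\geq1\}$. Let $R$ be the set of safe $y$ such that $\mu_\cH(y)\leq k$ and $\lambda_g(y)\notin[-w,w)$ for every $g\in\cH$.

We have $1/8\leq mw/q\leq1/4$. So the last condition in the definition of $R$ fails with probability at most $1/2$, and Markov's inequality shows that $\mu_\cH>k$ with probability at most $1/4$. Together with the bound on unsafe integers, this proves (i).

Next, let $y\in R$ and suppose that $\lambda_{g'}(y+ts_g)\in[0,w)$, where $g,g'\in\cH$. If $g'\neq g$, then \eqref{eq:code} and \eqref{eq:shift} give $\lambda_{g'}(y)\in[-w,w)$, which is excluded. Thus $g'=g$ and $\lambda_g(y)\in[-tw,-(t-1)w)$. It follows that $g$ is counted by $\mu_\cH(y)$ and that $g$ determines $t$. This proves (ii).

For (iii), note that $\mu_{\cH'}$ is a sum of pairwise independent indicators with mean at least $k/16$. By Chebyshev's inequality it vanishes with probability at most $16/k$. The given interval can be extended to a whole number of periods, of total length at most $2\ell$. Hence all but at most $34\ell/k$ elements $y\in Q$ are safe and have $\mu_{\cH'}(y)\geq1$. For each of these, \eqref{eq:shift} lets us choose $g\in\cH'$ and $1\leq t\leq k$ such that $z=y+ts_g$ has $\lambda_g(z)\in[0,w)$.

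Each such $z$ lies in $Z\coloneqq(Q+X(\cH'))\cap E$, and it arises from at most $k\nu(z)$ elements $y$. The set $Z$ lies in a whole number of periods of total length at most $3\ell$, and the mean of $\nu^2$ is at most $1/4+1/16<1/3$. Therefore
\[
 |Q|-\frac{34\ell}k\leq k\sum_{z\in Z}\nu(z)\leq k\Bigl(|Z|\sum_{z\in Z}\nu(z)^2\Bigr)^{1/2}\leq k\sqrt{\ell|Z|}.
\]
The assertion about translations is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k\coloneqq2500\lceil D\rceil$ and $w\coloneqq\lfloor2^{-k-1}\sqrt{\log p}\rfloor$. For large $p$ we have $\log q\leq w$, so $q^d\leq\exp(4^kw^2)\leq p^{1/4}$. Put $\beta\coloneqq\sqrt{6\alpha}$. We take $c\leq2^{-k-3}$ and $\alpha_0$ so small that $\beta\leq1/100$ and
\begin{equation}\label{eq:constants}
 10c+k\sqrt{3(5c+k\beta)}\leq1/k.
\end{equation}
Then $\Delta\coloneqq\exp(c\sqrt{\log p})$ satisfies $\Delta=o(m)$, while $m=p^{o(1)}$. Let $n\coloneqq\lfloor\beta p\rfloor$ and $I\coloneqq\{1,\dots,n\}$. We identify the integers in $(-n,3n]$ with their residues modulo $p$.

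We first place the cluster so that its inverses lie in $I$. Let $J\subseteq\FF_p$ be the interval $[p/4,p/3]$. By Proposition~\ref{prop:mixing}, for each $g\in\cG$ the number of $x_0\in J$ with
\begin{equation}\label{eq:cluster}
 (x_0+ts_g)^{-1}\in I\qquad\text{for all }1\leq t\leq k
\end{equation}
is $|J|(n/p)^k+O_k(\sqrt p(\log p)^{k+1})$. So some $x_0\in J$ satisfies \eqref{eq:cluster} for at least $\beta^k2^{w-1}\geq m$ vectors $g$. Let $\cH$ consist of $m$ of them, put $X\coloneqq X(\cH)$, and take $R$ and $E$ from Lemma~\ref{lem:gadget}.

Proposition~\ref{prop:mixing} also gives $|I\cap I^{-1}|=(6\alpha+o(1))p$. After translating $R$ and $E$, we may assume by averaging that $R$ contains at least a fifth of $I\cap I^{-1}$. Choose $B\subseteq I\cap I^{-1}\cap R$ of size $\lfloor\alpha p\rfloor$, and set
\[
 A_1\coloneqq B^{-1}\cup(x_0+X),\qquad S_1\coloneqq A_1+A_1^{-1}.
\]
Since $B^{-1}\subseteq I$ and $A_1^{-1}\subseteq I$, we have
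\begin{equation}\label{eq:S1}
 S_1\subseteq[2,2n]\cup\bigl(x_0+[2,n+q^d]\bigr),
\end{equation}
and so $|S_1|\leq(3+o(1))n$. If $z\in(-n,3n]$ and $x_0+z\in S_1$, then $z\in X+A_1^{-1}$. Lemma~\ref{lem:gadget}(ii) therefore gives
\begin{equation}\label{eq:few}
 |\{z\in E\cap(-n,3n]:x_0+z\in S_1\}|\leq k|B|+|X|^2\leq k\beta n.
\end{equation}

We now make the sumset stable under deletions. Start with $A=A_1$. As long as it is possible to decrease $|A+A^{-1}|$ by more than $cn$ by deleting at most $\Delta$ elements of $A$, do so. This stops after at most $4/c$ rounds, and we let $A$ be the final set. Then $|A|=(\alpha+o(1))p$ and
\[
 |A+A^{-1}|\leq(3+o(1))n=(3\sqrt6+o(1))\sqrt{p|A|}\leq8\sqrt{p|A|}.
\]

Suppose that $P$ and $Q$ satisfy \eqref{eq:counter}, and let $A'\coloneqq A\cap P\cap Q^{-1}$. The set $A'+(A')^{-1}$ lies in both $P+Q$ and $S_1$, and it has at least $|A+A^{-1}|-cn$ elements by the stopping rule. Hence
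\begin{equation}\label{eq:excess}
 |(P+Q)\setminus S_1|\leq c|A+A^{-1}|+cn\leq5cn.
\end{equation}
Moreover $|A_1\setminus A'|\leq(4/c+1)\Delta\leq m/2$. So there is $\cH'\subseteq\cH$ of size at least $m/2$ with $x_0+X(\cH')\subseteq P$, and there is some $a\in P\cap I$.

Next we locate $Q$. Fix $x\in X(\cH')$. By \eqref{eq:excess}, all but at most $10cn$ elements $y\in Q$ have both $y+a\in S_1$ and $y+x_0+x\in S_1$. By \eqref{eq:S1}, the first condition puts $y$ in $(-n,2n]$ or in $x_0+(-n,2n]$. In the latter case $y+x_0+x\in[0.49p,0.7p]$, which contradicts the second condition because $S_1\subseteq[0,0.36p]$. Thus $Q_0\coloneqq Q\cap(-n,2n]$ has at least $|Q|-10cn$ elements.

We have $Q_0+X(\cH')\subseteq(-n,3n]$ and $x_0+Q_0+X(\cH')\subseteq P+Q$. So \eqref{eq:few} and \eqref{eq:excess} give
\[
 |(Q_0+X(\cH'))\cap E|\leq(5c+k\beta)n.
\]
By Lemma~\ref{lem:gadget}(iii) with $\ell=3n$, and by \eqref{eq:constants},
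\[
 |Q|\leq10cn+\frac{102n}k+kn\sqrt{3(5c+k\beta)}\leq\frac{103n}k.
\]
As $|P|\leq|P+Q|\leq4n$ and $n^2\leq6\alpha p^2$, we conclude that for large $p$,
\[
 \frac{D|P||Q|}p\leq\frac{2472D}{k}\,\alpha p\leq\frac{2472}{2500}\,\alpha p\leq|A'|\leq|P\cap Q^{-1}|.\qedhere
\]
\end{proof}

Our second construction shows that the order $\sqrt{p/|A|}$ in Theorem~\ref{thm:all} cannot be reduced, whatever constant is allowed in part (iii). It builds on the observation in~\cite{SS} that this many elements can be added to $A$ without affecting the order of $|A+A^{-1}|$.

\begin{proposition}\label{prop:optimal}
Let $p$ be large and let $n$ be an integer with $p^{6/7}\leq n\leq p/100$. There is $A\subseteq\FF_p^\times$ with $|A|=(1+o(1))n^2/p$ and $|A+A^{-1}|\leq3n$ such that, whenever $|P|,|Q|\geq n/L$ and $|P+Q|\leq Ln$,
\[
 |A\setminus(P\cap Q^{-1})|\geq\frac p{4n}-O_L(1).
\]
\end{proposition}

\begin{proof}
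Let $I\coloneqq\{1,\dots,n\}$, $Z\coloneqq\{2jn:1\leq j\leq p/4n\}$ and $A\coloneqq(I\cap I^{-1})\cup Z$. The size of $A$ follows from Proposition~\ref{prop:mixing}, and $|A+A^{-1}|\leq2n+2|Z||A|\leq3n$.

We may assume that $|A\setminus P|\leq p/4n$, so that $A'\coloneqq I\cap I^{-1}\cap P$ has size $(1+o(1))n^2/p$. The function $f\coloneqq\Av_{A'}\ind_{A'+A'}$ equals $1$ on $A'$, and $\wn f\ll\sqrt{p/n}\leq p^{1/14}$ by \eqref{eq:wiener-av}. Proposition~\ref{prop:mixing} gives
\[
 |A'|\leq\sum_xf(x)\ind_I(x^{-1})\leq\frac np|A'+A'|+O(p^{4/7}\log p),
\]
whence $|A'+A'|\geq n/2$. The translates $z+A'+A'$ with $z\in Z\cap P$ are disjoint subsets of $P+P+P$. By Lemma~\ref{lem:PR}, there are only $O_L(1)$ of them.
\end{proof}

\section{A removal theorem for tame sets}\label{sec:tame}

Throughout this section $N>0$ is a fixed scale. No constant depends on $N$ or on $p$, so the results apply however small $N/p$ is.

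\begin{definition}
A set $X\subseteq\FF_p$ is \emph{$(\rho,M)$-tame} if there are real functions $\phi^-$ and $\phi^+$ on $\FF_p$ with
\[
 \phi^-\leq\ind_X\leq\phi^+\leq2,\qquad\wn{\phi^\pm}\leq M,\qquad\norm{\phi^+-\phi^-}_1\leq\rho N.
\]
We call $\phi^+$ a \emph{majorant} of $X$.
\end{definition}

This is a local analogue of the approximable sets of~\cite{SS} and the $1$-measurable sets of~\cite{ShaoDense}. Note that a majorant is non-negative and satisfies
\begin{equation}\label{eq:majorant}
 \norm{\phi^+-\ind_X}_1\leq\rho N,\qquad\norm{\phi^+-\ind_X}_2^2\leq2\rho N.
\end{equation}

A tame set is nearly independent of the inverse of any other.

\begin{lemma}\label{lem:independent}
Let $0<\rho\leq1\leq L$. If $X$ and $Y$ are $(\rho,M)$-tame sets of size at most $LN$, then
\[
 |X\cap Y^{-1}|=\frac{|X||Y|}p+O\Bigl(\frac{\rho LN^2}p+M^2\sqrt p\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\phi^\pm$ and $\psi^\pm$ be the functions attached to $X$ and $Y$. For all $x$ and $y$,
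\[
 0\leq\phi^+(x)\psi^+(y)-\ind_X(x)\ind_Y(y)\leq(\phi^+-\phi^-)(x)\,\psi^+(y)+\phi^+(x)\,(\psi^+-\psi^-)(y).
\]
Put $y=x^{-1}$ and sum over $x$. By Proposition~\ref{prop:mixing} and \eqref{eq:majorant}, the right-hand side contributes $O(\rho LN^2/p+M^2\sqrt p)$, and $\sum_x\phi^+(x)\psi^+(x^{-1})$ equals $|X||Y|/p$ up to the same error.
\end{proof}

Our tame sets will all be level sets.

\begin{lemma}\label{lem:level}
Let $L\geq1$ and $\rho>0$, and let $J\subseteq[1/2,1]$ be an interval of positive length. There is $M=M(L,\rho,J)$ such that, for every real function $f$ with $\wn f\leq L$ and $\norm f_2^2\leq LN$, the set $\{f>\theta\}$ is $(\rho,M)$-tame for some $\theta\in J$.
\end{lemma}

\begin{proof}
Fix $\lceil8L/\rho\rceil$ disjoint open subintervals of $J$. At most $4LN$ points have $f\geq1/2$, so one of these subintervals, say $J'$, contains $f(x)$ for at most $\rho N/2$ points $x$. Let $\theta$ be its midpoint. Choose continuous functions $\chi^\pm\colon\RR\to[0,1]$ with $\chi^-\leq\ind_{(\theta,\infty)}\leq\chi^+$, with equality outside $J'$.

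Both functions vanish near $0$, so $\chi^\pm(t)/t^2$ is continuous. Put $\gamma\coloneqq\min\{\rho/4L,1/L^2\}$. By the Weierstrass approximation theorem there are real polynomials $\Psi^\pm$ with
\[
 0\leq\pm\bigl(t^2\Psi^\pm(t)-\chi^\pm(t)\bigr)\leq\gamma t^2\qquad\text{for }|t|\leq L.
\]
Set $\phi^\pm\coloneqq f^2\Psi^\pm(f)$. As $|f|\leq L$, we have $\phi^-\leq\ind_{\{f>\theta\}}\leq\phi^+\leq2$ and
\[
 \norm{\phi^+-\phi^-}_1\leq\rho N/2+2\gamma\norm f_2^2\leq\rho N.
\]
The polynomials come from a finite list that depends only on $L$, $\rho$ and $J$. Since the Wiener norm is submultiplicative, $\wn{\phi^\pm}$ is bounded in terms of these parameters.
\end{proof}

Lemma~\ref{lem:removal} alone is not enough for our purposes. The set $A$ will be much smaller than $X$, so the $\rho N$ discarded elements could include all of it. The next theorem replaces $X'$ and $Y'$ by level sets of functions with bounded Wiener norm, which we shall be able to control on $A$. It is important that $\delta$ does not depend on $M$.

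\begin{theorem}\label{thm:removal}
For every $L\geq1$ and $0<\rho\leq1/2L$ there is $\delta=\delta(L,\rho)>0$ such that the following holds for every $M$. Let $X$ and $Y$ be $(\rho,M)$-tame sets with $N/L\leq|X|,|Y|\leq LN$, let $|S|\leq LN$, and suppose that $X\times Y$ has at most $\delta|X||Y|$ bad pairs. Then there are $u,v\colon\FF_p\to[0,1]$ with
\begin{enumerate}
 \item $\wn u,\wn v\ll_{L,\rho,M}1$;
 \item $\norm{u-\ind_X}_1,\norm{v-\ind_Y}_1\leq145\rho N$;
 \item $|(\{u>1/2\}+\{v>1/2\})\setminus S|\leq\rho N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta$, $X'$ and $Y'$ from Lemma~\ref{lem:removal}. Then $|X'|,|Y'|\geq N/2L$ and $|X'+Y'|\leq2LN$, so $U\coloneqq X'+(X'\cup Y')$ has size $O_L(N)$ by Lemma~\ref{lem:PR}. We shall find many common almost-periods of $X'$ and $Y'$. As in the work of Croot and Sisask~\cite{CrootSisask}, we approximate the translates by members of a bounded family and apply the pigeonhole principle.

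Let $\phi$ and $\psi$ be majorants of $X$ and $Y$. Let $\Lambda$ be the set of frequencies at which $|\widehat\phi|$ or $|\widehat\psi|$ is at least $\rho N/(Mp)$, so that $|\Lambda|\leq2M^2p/(\rho N)$. Write $\Pi$ for the orthogonal projection onto the functions whose Fourier transform is supported on $\Lambda$. Then
\[
 \norm{\phi-\Pi\phi}_2^2\leq p\cdot\frac{\rho N}{Mp}\cdot\wn\phi\leq\rho N.
\]
By \eqref{eq:majorant} we have $\norm{\ind_{X'}-\phi}_2\leq3\sqrt{\rho N}$, and hence $\norm{\ind_{X'}-\Pi\ind_{X'}}_2\leq4\sqrt{\rho N}$. The same holds for $Y'$, and for all translates of either set, because $\Pi$ commutes with translations.

Consider the family $\mathcal F$ of functions $\ind_{X'+z}$ and $\ind_{Y'+z}$ with $z\in X'$. Each $f\in\mathcal F$ is supported on $U$ and has $\norm f_2\leq\sqrt{LN}$. So the operator $Hf\coloneqq\ind_U\cdot\Pi f$ satisfies $\norm{f-Hf}_2\leq4\sqrt{\rho N}$ for $f\in\mathcal F$.

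The operator $H$ is a contraction, and the square of its Hilbert--Schmidt norm is $|U||\Lambda|/p\ll_{L,\rho,M}1$. It therefore has only $O_{L,\rho,M}(1)$ singular values exceeding $\sqrt{\rho/L}$. Discarding the others, we see that every $f\in\mathcal F$ lies within $5\sqrt{\rho N}$ of the ball of radius $\sqrt{LN}$ in a fixed subspace of dimension $O_{L,\rho,M}(1)$. Thus $\mathcal F$ is covered by $O_{L,\rho,M}(1)$ balls of radius $6\sqrt{\rho N}$.

By the pigeonhole principle there is a non-empty set $Z\subseteq X'$ with $|Z|\gg_{L,\rho,M}N$ such that, for $z\in Z$, all the $\ind_{X'+z}$ lie in one ball and all the $\ind_{Y'+z}$ lie in one ball. Fix $z_0\in Z$ and put $T\coloneqq Z-z_0$. Then
\[
 |(X'\pm t)\mathbin\triangle X'|\leq144\rho N\quad\text{and}\quad|(Y'\pm t)\mathbin\triangle Y'|\leq144\rho N\qquad\text{for all }t\in T.
\]
Let $u\coloneqq\Av_T\ind_{X'}$ and $v\coloneqq\Av_{-T}\ind_{Y'}$. Part (i) follows from \eqref{eq:wiener-av}, and part (ii) from the last display. If $u(x)>1/2$ and $v(y)>1/2$, then some $t\in T$ satisfies both $x+t\in X'$ and $y-t\in Y'$. Hence $x+y\in X'+Y'$, which proves (iii).
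\end{proof}

\section{The structure of almost all elements}\label{sec:most}

For the rest of the paper, $A\subseteq\FF_p^\times$ satisfies \eqref{eq:hyp} and $|A|\geq Cp^{5/7}$. We write
\[
 B\coloneqq A^{-1},\qquad S\coloneqq A+B,\qquad N\coloneqq\sqrt{p|A|},\qquad\omega\coloneqq\sqrt{|S|/|A|},\qquad\kappa\coloneqq\frac{3\omega\sqrt p}{|A|}.
\]
Tameness refers to this scale $N$, and bad pairs to this set $S$. We have $|S|\leq KN$ and $\omega\geq1$, so
\begin{equation}\label{eq:small}
 \frac{\sqrt p}{|A|}\leq\kappa\leq\kappa\omega\leq\kappa\omega^2\leq3K^{3/2}\,\frac{p^{5/4}}{|A|^{7/4}}\leq3K^{3/2}C^{-7/4}.
\end{equation}
This is where the exponent $5/7$ comes from. The constant $C$ is always chosen last, and $o(1)$ now denotes a quantity that tends to zero as $C\to\infty$, uniformly in $p$ and $A$, when the other parameters are fixed.

We prove Theorem~\ref{thm:most} in a slightly stronger form.

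\begin{theorem}\label{thm:most-tame}
In Theorem~\ref{thm:most}, the sets $P$ and $Q$ can be chosen to be $(\eps,M)$-tame, where $M=M(K,\eps)$.
\end{theorem}

The starting point is that functions of small Wiener norm see $A$ and $B$ as if they were sets of size at least $N/K$. The use of a convolution as a majorant goes back at least to Garaev~\cite{Garaev}.

\begin{lemma}\label{lem:transfer}
For $Z\in\{A,B\}$ and every $h\colon\FF_p\to[0,\infty)$,
\[
 \EE_{z\in Z}h(z)\leq\frac KN\norm h_1+\kappa\wn h.
\]
\end{lemma}

\begin{proof}
The function $G\coloneqq\Av_Z\ind_S$ is non-negative, equals $1$ on $Z^{-1}$, has sum $|S|$, and satisfies $\wn G\leq\omega$ by \eqref{eq:wiener-av}. By Proposition~\ref{prop:mixing},
\[
 \sum_{z\in Z}h(z)\leq\sum_xh(x)G(x^{-1})\leq\frac{|S|}p\norm h_1+3\omega\sqrt p\,\wn h.
\]
Divide by $|A|$ and use $|S|/(p|A|)\leq K/N$.
\end{proof}

Let $F\coloneqq\Av_B\ind_S$. This function equals $1$ on $A$, but we only know that $\wn F\leq\omega$, and $\omega$ may be a power of $p$. We now replace $F$ by a function of bounded Wiener norm. The large spectrum is estimated by the Stein--Tomas duality argument, familiar from Green's work on Roth's theorem in the primes~\cite{GreenRoth}.

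\begin{lemma}\label{lem:smooth}
Let $0<\tau<1$ and let $C$ be large. There is a real function $F_0$ with
\[
 \wn{F_0}\leq\frac{2K^2}{\tau^2},\qquad\norm{F_0}_2^2\leq KN,\qquad\norm{F-F_0}_2^2\leq\tau^2KN,
\]
and $\EE_{a\in A}(1-F_0(a))^2\leq\tau^2K^2+o(1)$.
\end{lemma}

\begin{proof}
Let $\Lambda\coloneqq\{\xi:|m_B(\xi)|\geq\tau\}$, which is a symmetric set. Put $g(x)\coloneqq\sum_{\xi\in\Lambda}c_\xi e(\xi x)$, where $|c_\xi|=1$ and $c_\xi m_B(\xi)=|m_B(\xi)|$. Applying Lemma~\ref{lem:transfer} to $|g|^2$, we get
\[
 \tau^2|\Lambda|^2\leq|\EE_{b\in B}g(b)|^2\leq\EE_{b\in B}|g(b)|^2\leq\frac KN\,p|\Lambda|+\kappa|\Lambda|^2.
\]
For large $C$ we have $\kappa\leq\tau^2/2$, and so $|\Lambda|\leq2Kp/(\tau^2N)$.

Define $F_0(x)\coloneqq\sum_{\xi\in\Lambda}\widehat F(\xi)e(\xi x)$. The first bound holds because $|\widehat F|\leq|S|/p\leq KN/p$. The next two follow from Parseval's identity, as $\widehat F=m_B\widehat{\ind_S}$. Finally $\wn{F-F_0}\leq\wn F\leq\omega$, so Lemma~\ref{lem:transfer} applied to $(F-F_0)^2$ gives
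\[
 \EE_{a\in A}(1-F_0(a))^2\leq\tau^2K^2+\kappa\omega^2.
\]
The last term is $o(1)$ by \eqref{eq:small}.
\end{proof}

This gives the first approximation to $P$ and $Q$.

\begin{proposition}\label{prop:first}
Let $0<\delta\leq1/2$ and $0<\rho\leq1/8K$, and let $C$ be large. There are $(\rho,M)$-tame sets $X$ and $Y$, where $M=M(K,\delta,\rho)$, such that
\[
 N/4K\leq|X|,|Y|\leq4KN,\qquad|A\setminus X|,|B\setminus Y|\leq\delta|A|,
\]
and $X\times Y$ has at most $\delta|X||Y|$ bad pairs.
\end{proposition}

\begin{proof}
Put $\sigma\coloneqq\delta^2/6$ and apply Lemma~\ref{lem:smooth} with $\tau\coloneqq\sigma^2/K$. By Lemma~\ref{lem:level} there is $\theta\in[1-2\sigma,1-\sigma]$ for which $X\coloneqq\{F_0>\theta\}$ is $(\rho,O_{K,\delta,\rho}(1))$-tame. We have $|X|\leq4\norm{F_0}_2^2\leq4KN$ and
\[
 \frac{|A\setminus X|}{|A|}\leq\sigma^{-2}\,\EE_{a\in A}(1-F_0(a))^2\leq\sigma^2+o(1)\leq\delta.
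\]
If $\phi$ is a majorant of $X$, then Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:size}
 \frac12\leq\EE_{a\in A}\phi(a)\leq\frac KN\bigl(|X|+\rho N\bigr)+o(1),
\end{equation}
and hence $|X|\geq N/4K$.

We construct $Y$ from $X$, rather than from $A$. Let $G\coloneqq\Av_X\ind_S$. Then $\norm G_2^2\leq KN$, and $\wn G\leq2K$ by \eqref{eq:wiener-av}. Counting the bad pairs in $X\times B$ in two ways, we find
\[
 \EE_{b\in B}(1-G(b))=\EE_{x\in X}(1-F(x))\leq2\sigma+\frac{\norm{F-F_0}_2}{\sqrt{|X|}}\leq2\sigma+2\tau K\leq3\sigma.
\]
By Lemma~\ref{lem:level} there is $\theta'\in[1-\delta,1-\delta/2]$ for which $Y\coloneqq\{G>\theta'\}$ is $(\rho,O_{K,\delta,\rho}(1))$-tame. As $G\leq1$, Markov's inequality gives $|B\setminus Y|\leq(6\sigma/\delta)|B|=\delta|A|$. We have $|Y|\leq4KN$ as before, and the argument of \eqref{eq:size}, applied to $B$, gives $|Y|\geq N/4K$. Finally, each $y\in Y$ has $G(y)>1-\delta$, so it lies in at most $\delta|X|$ bad pairs.
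\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:most} and~\ref{thm:most-tame}]
Let $\rho$ be a sufficiently small absolute multiple of $\eps/K$, and let $\delta\leq\rho$ be admissible in Theorem~\ref{thm:removal} with $L=4K$. Take $X$ and $Y$ from Proposition~\ref{prop:first}, and then $u$ and $v$ from Theorem~\ref{thm:removal}. These functions take values in $[0,1]$, have Wiener norm $O_{K,\eps}(1)$, and have sum at most $5KN$. By Lemma~\ref{lem:level}, there are $\theta,\theta'\in[1/2,3/4]$ such that
\[
 P\coloneqq\{u>\theta\}\qquad\text{and}\qquad Q\coloneqq\{v>\theta'\}
\]
are $(\rho,M)$-tame with $M=M(K,\eps)$. Both have size at most $10KN$, and Theorem~\ref{thm:removal}(iii) gives
\begin{equation}\label{eq:PQ}
 |P+Q|\leq|S|+\rho N.
\end{equation}

We check that $P$ contains most of $A$. Let $\phi$ be a majorant of $X$. By \eqref{eq:majorant} and Theorem~\ref{thm:removal}(ii),
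\[
 \norm{u-\phi}_2^2\leq2\norm{u-\ind_X}_1+2\norm{\ind_X-\phi}_2^2\leq300\rho N.
\]
Lemma~\ref{lem:transfer} then gives $\EE_{a\in A}(u(a)-\phi(a))^2\leq300K\rho+o(1)$. On $X\setminus P$ we have $\phi-u\geq1/4$, so
\[
 |A\setminus P|\leq|A\setminus X|+16(300K\rho+o(1))|A|\ll K\rho|A|.
\]
In the same way $|B\setminus Q|\ll K\rho|A|$. This proves (i), and it shows that $|P\cap Q^{-1}|\geq|A|/2$.

Since $N^2/p=|A|$, Lemma~\ref{lem:independent} and \eqref{eq:small} give
\[
 |P\cap Q^{-1}|=\frac{|P||Q|}p+O(K\rho|A|).
\]
The left-hand side is at least $|A|/2$, so (ii) follows, as does the bound $|P||Q|\geq N^2/4$. Hence $|P+Q|\geq N/2$, and \eqref{eq:PQ} shows that $|S|\geq N/4$. Using \eqref{eq:PQ} once more, we get $|P+Q|\leq(1+4\rho)|S|$, which is (iii).
\end{proof}

\section{The exceptional elements}\label{sec:all}

It remains to put back all but a few of the discarded elements. Every $x\in A$ satisfies $x+B\subseteq S$, but $B$ is a very sparse part of $Q$. We show that, with few exceptions, this forces a positive proportion of $x+Q$ to lie in $S$. The plan of passing from almost all elements to all but a few through the pseudorandomness of $Q\cap P^{-1}$ inside $Q$ is that of Semchankau and Shkredov~\cite{SS}. We carry it out by a second moment estimate, which gives the optimal order for the number of exceptions.

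\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Theorem~\ref{thm:most-tame} with $\rho\coloneqq\eps/100K$ in place of $\eps$, and call the resulting $(\rho,M)$-tame sets $P_0$ and $Q_0$. Then $|P_0||Q_0|\geq N^2/2$ and $|P_0+Q_0|\leq2KN$, so
\[
 N/4K\leq|P_0|,|Q_0|\leq2KN.
\]
Let $\phi$ and $\psi$ be majorants of $P_0$ and $Q_0$. By \eqref{eq:majorant}, $\norm\phi_1\leq2|P_0|$ and $\norm\psi_1\leq2|Q_0|$. Define
\[
 Z\coloneqq\Bigl\{x\in A:|(x+Q_0)\cap S|\leq\frac{N^2}{16|P_0|}\Bigr\}.
\]
We claim that
\begin{equation}\label{eq:Z}
 |Z|\leq2^{11}K^3\sqrt{p/|A|}.
\end{equation}

Put $\phi_0\coloneqq\phi-\widehat\phi(0)$ and $g(y)\coloneqq\psi(y)\phi_0(y^{-1})$. For every $x\in A$, the inclusion $x+B\subseteq S$ gives
\[
 \sum_y\ind_S(x+y)\psi(y)\phi(y^{-1})\geq|B\cap Q_0\cap P_0^{-1}|\geq|A|/2.
\]
For $x\in Z$, as $\rho N\leq N^2/(16|P_0|)$, we also have
\[
 \widehat\phi(0)\sum_y\ind_S(x+y)\psi(y)\leq\frac{2|P_0|}p\Bigl(\frac{N^2}{16|P_0|}+\rho N\Bigr)\leq\frac{|A|}4.
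\]
Thus $\sum_{s\in S}g(s-x)\geq|A|/4$ for all $x\in Z$. We sum over $x$ and apply the Cauchy--Schwarz inequality in $s$, obtaining
\begin{equation}\label{eq:second}
 \frac{|Z|^2|A|^2}{16}\leq|S|\sum_{x,x'\in Z}r(x-x'),\qquad\text{where }r(t)\coloneqq\sum_yg(y)g(y+t).
\end{equation}

For $t\neq0$, apply Proposition~\ref{prop:mixing} with $k=2$, with $f_0(y)=\psi(y)\psi(y+t)$ and $f_1=f_2=\phi_0$. The main term vanishes, so $|r(t)|\leq6M^4\sqrt p$. For $t=0$, apply it with $k=1$, with $f_0=\psi^2$ and $f_1=\phi_0^2$. Since $\norm\psi_2^2\leq4|Q_0|$ and $\norm{\phi_0}_2^2\leq\norm\phi_2^2\leq4|P_0|$, we get
\[
 r(0)\leq\frac{16|P_0||Q_0|}p+3M^4\sqrt p\leq64K^2|A|+3M^4\sqrt p.
\]
So the right-hand side of \eqref{eq:second} is at most $64K^2|S||A||Z|+6M^4\sqrt p\,|S||Z|^2$. By \eqref{eq:small} we have $\sqrt p\,|S|/|A|^2=\kappa\omega/3=o(1)$, so for large $C$ the second term is at most $|Z|^2|A|^2/32$. This leaves $|Z|\leq2^{11}K^2|S|/|A|$, which implies \eqref{eq:Z}.

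Exchanging the roles of $(A,P_0)$ and $(B,Q_0)$, we obtain the same bound for
\[
 Z'\coloneqq\Bigl\{y\in B:|(y+P_0)\cap S|\leq\frac{N^2}{16|Q_0|}\Bigr\}.
\]
Let $A'\coloneqq A\setminus(Z\cup(Z')^{-1})$ and $B'\coloneqq(A')^{-1}$, and set
\[
 P\coloneqq P_0\cup A',\qquad Q\coloneqq Q_0\cup B'.
\]
Then $P\cap Q^{-1}=(P_0\cap Q_0^{-1})\cup A'$, and (i) holds. The sets $P$, $Q$ and $P\cap Q^{-1}$ are obtained from $P_0$, $Q_0$ and $P_0\cap Q_0^{-1}$ by adding at most $\rho|A|$ elements each. This multiplies each size by a factor between $1$ and $1+2\rho$, so (ii) holds as well.

For (iii), fix a representation $z=x+y$, with $x\in A'$ and $y\in Q_0$, of each $z\in A'+Q_0$. As $x\notin Z$, more than $N^2/16$ pairs $(x',y')\in P_0\times Q_0$ have $x+y'\in S$. Each gives a triple
\[
 (x+y',\,x'+y',\,x'+y)\in S\times(P_0+Q_0)\times(P_0+Q_0),
\]
from which $z$, $x'$ and $y'$ can be recovered. Therefore
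\[
 |A'+Q_0|\leq\frac{16|S||P_0+Q_0|^2}{N^2}\leq64K^3N,
\]
and the same bound holds for $P_0+B'$. Since $A'+B'\subseteq S$, we conclude that
\[
 |P+Q|\leq|P_0+Q_0|+|S|+|A'+Q_0|+|P_0+B'|\leq131K^3N.\qedhere
\]
\end{proof}

\end{document}
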